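\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Ol}{\mathcal{O}_{\lambda}}
\newcommand{\he}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
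\newtheorem{Setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The $\ell$-power torsion of superelliptic Jacobians]
{A short proof of Garnek's theorem on the $\ell$-power torsion of superelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garnek described, up to the determinant, the $\ell$-adic Galois image of the Jacobian of a sufficiently general curve $y^{\ell} = f(x)$ over $\QQ(\zeta_{\ell})$. We give a short, self-contained proof of his theorem. The geometric part comes from evaluating functions at the ramification points of the curve. The group-theoretic part comes from one commutator identity.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a cyclic cover of the projective line has some evident torsion points, namely the differences of ramification points. If the cover has prime degree $\ell$, one may hope to recover the whole $\ell$-adic Galois image from these points and the layer of torsion just above them. For hyperelliptic curves the $2$-adic image was studied by Yelton (see e.g.\ \cite{Yelton}). For odd $\ell$ the hope was realized by Garnek \cite{Garnek}, in the following situation.

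\begin{Setup} \label{setup}
Fix an odd prime $\ell$ and a primitive $\ell$-th root of unity $\zeta$. Put $K := \QQ(\zeta)$, $\mc O := \ZZ[\zeta]$, $\lambda := 1 - \zeta$ and $\Ol := \ZZ_{\ell}[\zeta]$. Let $f = \prod_{i=1}^r (x - \alpha_i) \in K[x]$ have distinct roots, where $r \ge 4$ and $\ell \nmid r$. We write $C$ for the smooth projective model of $y^{\ell} = f(x)$ and $J$ for its Jacobian.
\end{Setup}

The Tate module $T := T_{\ell} J$ is free of rank $d := r - 1$ over $\Ol$, so the Galois action gives a representation $\rho : \Gal_K \to \Gl_d(\Ol)$. All determinants on $T$ are taken over $\Ol$, and we put $\mc D_J := \det \rho(\Gal_K)$.

Let $z \mapsto \ol z$ be the involution of $\Ol$ with $\ol{\zeta} = \zeta^{-1}$. Choose a non-square $\delta \in \ZZ_{\ell}^{\times}$, put $\Gamma^+ := I_d$ and $\Gamma^- := \diag(1, \ldots, 1, \delta)$, and define
\[
\GU_d^{\pm}(\Ol) := \{ A \in \Gl_d(\Ol) : \ol A^{\,t} \Gamma^{\pm} A = \mu(A) \Gamma^{\pm} \text{ for some } \mu(A) \in \Ol^{\times} \}.
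\]
As in \cite{Garnek}, $G^{\mc S}_{\det \in \mc D}$ stands for the set of elements of $G \le \Gl_d(\Ol)$ whose reduction modulo $\lambda$ lies in $\mc S$ and whose determinant lies in $\mc D$.

\begin{theorem}[{\cite[Theorem~1.3]{Garnek}}] \label{thm:main}
In Setup~\ref{setup}, let $\varepsilon$ be the sign of the Legendre symbol $\left(\frac{r}{\ell}\right)$. In a suitable basis of $T$,
\begin{equation} \label{eqn:inclusion}
\rho(\Gal_K) \subset \GU_{r-1}^{\varepsilon}(\Ol)^{\Gal(f)}_{\det \in \mc D_J},
\end{equation}
where $\Gal(f) \le S_r$ acts on $T/\lambda T \cong J[\lambda]$ by permuting the points $(\alpha_i, 0)$. Equality holds provided that:
\begin{enumerate}[(1)]
\item $\Gal(f)$ acts $2$-transitively on the roots of $f$,
\item for some prime $\mf p \nmid \ell$ of $\mc O$, the polynomial $f$ has $\mf p$-integral coefficients and $\ord_{\mf p}(\disc f) = 1$.
\end{enumerate}
\end{theorem}

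Our aim is to simplify the proof of this theorem; the further results of \cite{Garnek} on $\mc D_J$ are not discussed. The only earlier proof known to us is the original one. It finds $\varepsilon$ by specializing from the generic curve. It then quotes the field $K(J[\lambda^2])$ from descent theory and obtains the image modulo $\lambda^2$ by counting. Its longest part is a lifting theorem, which requires commutator expansions in three cases (one checked by computer), the surjectivity of reduction maps between special unitary groups, and the splitting of certain central extensions.

We replace these steps by two observations. The first, Lemma~\ref{lem:values}, reads the coordinates of a point of $J[\lambda]$ from the values of a function at the ramification points. It gives the structure of $J[\lambda]$, the sign $\varepsilon$ for every $f$, and the Galois action on $J[\lambda^2]$. The second is the identity~\eqref{eqn:commutator}. Starting from a single Galois element, it produces every layer of the $\lambda$-adic filtration. Beyond basic facts on curves and number fields, we use only Kummer theory, the classification of quadratic forms over $\FF_{\ell}$ and the classical formula~\eqref{eqn:weil} for the Weil pairing.

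Several ideas come from earlier work. The plan of lifting from level $\lambda^2$ by commutators and the use of the valuations of the $\alpha_i - \alpha_j$ are taken from \cite{Garnek}, where the suggestion to use lifting is credited to Lombardo. Lemmas~\ref{lem:values}, \ref{lem:form} and~\ref{lem:kummer} are direct versions of computations underlying the descent of Poonen and Schaefer (cf.\ \cite[\S\S 5--9]{PS}, \cite{Schaefer} and \cite[\S 3]{Arul}). Section~\ref{sec:lifting} uses successive approximation in the manner of Serre \cite[Ch.~IV, \S 3.4]{SerreAbelian}. Its closest model is Salter's work on the Burau representation \cite{Salter}, where the same graded Lie algebra and the same generators appear over $\ZZ$.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} describes $J[\lambda]$ and the Hermitian form on $T$, and establishes~\eqref{eqn:inclusion}. Section~\ref{sec:lifting} shows that equality follows once $\Gal(f) = S_r$ and the image contains one element of a prescribed shape. Section~\ref{sec:proof} verifies these two conditions.

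\section{Preliminaries} \label{sec:prelim}

Divisors and functions on $C$ are taken over $\ol K$. The automorphism $\tau(x, y) := (x, \zeta y)$ fixes the points $W_j := (\alpha_j, 0)$ and the unique point $\infty$ at infinity. The function $y$ is a uniformizer at each $W_j$, and
\[
\divv(x - \alpha_j) = \ell (W_j - \infty), \qquad \divv(y) = \sum_j (W_j - \infty).
\]
Call a divisor \textbf{admissible} if it has degree zero and its support avoids $W_1, \ldots, W_r, \infty$. Every point of $J(\ol K)$ is the class of an admissible divisor. In the group ring of $\langle \tau \rangle$ we have
\begin{equation} \label{eqn:theta}
(\tau - 1)\theta = \ell - N, \qquad \text{where } N := \sum_{k=0}^{\ell-1} \tau^k, \quad \theta := \sum_{k=0}^{\ell-1} k \tau^k.
\end{equation}

If $D = \sum m_Q Q$ is admissible, then $ND$ is the divisor of $q_D := \prod_Q (x - x(Q))^{m_Q}$. Hence $N$ kills $J$, and $\mc O$ acts on $J$ through $\zeta \mapsto \tau$. By the Riemann--Hurwitz formula, $T$ is free of rank $(\ell - 1)(r - 1)$ over $\ZZ_{\ell}$. It is therefore free of rank $d$ over the discrete valuation ring $\Ol$.

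Put $V := J[\lambda] \subset J[\ell] = T/\ell T$. By~\eqref{eqn:theta}, $\theta$ acts on $T$ as $-\ell/\lambda$. Thus
\[
t \longmapsto \wt t := \theta t \bmod \ell T
\]
identifies $T/\lambda T$ with $V$. An $\Ol$-linear endomorphism $A$ of $T$ induces the same map on both spaces, and we denote it by $\wt A$. The classes $P_j := [W_j - \infty]$ lie in $V$, and their sum is zero.

\begin{lemma} \label{lem:values}
Let $D$ be an admissible divisor with $[D] = \sum a_j P_j$, where $a_j \in \ZZ$, and let $\divv(h) = (\tau - 1)D$. Then there is $c \in \ol K^{\times}$ such that $h(W_j) = c \, \zeta^{a_j}$ for all $j$.
\end{lemma}

\begin{proof}
Choose $g$ with $\divv(g) = \sum a_j (W_j - \infty) - D$. The divisor of $g/(g \circ \tau^{-1})$ is $(\tau - 1)D$, so $h = c \cdot g/(g \circ \tau^{-1})$ for a constant $c$. Write $g = y^{a_j} g_j$, where $g_j$ is a unit at $W_j$. We have $y/(y \circ \tau^{-1}) = \zeta$, while $g_j/(g_j \circ \tau^{-1})$ takes the value $1$ at the fixed point $W_j$.
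\end{proof}

The case $D = 0$, $h = 1$ shows that every $\FF_{\ell}$-linear relation between the $P_j$ is a multiple of $\sum P_j = 0$. As $\dim V = r - 1$, the $P_j$ span $V$. Since $\ell \nmid r$, the map $a \mapsto \sum a_j P_j$ gives an identification
\[
V = \Big\{ a \in \FF_{\ell}^r : \sum a_j = 0 \Big\}.
\]
We equip $V$ with the dot product. It is the orthogonal complement of $(1, \ldots, 1)$, a vector of square length $r$. So the dot product on $V$ is non-degenerate, of determinant $r$ modulo squares. The group $S_r$ acts faithfully on $V$ by isometries, with determinant equal to the sign character, and $\Gal_K$ acts through $\Gal(f) \le S_r$.

Fix a generator of $\ZZ_{\ell}(1)$ lifting $\zeta$, and view the Weil pairing as a form $e : T \times T \to \ZZ_{\ell}$. It is alternating and $\tau$-invariant, and $\Gal_K$ multiplies it by the cyclotomic character $\chi$. We recall the formula for its reduction modulo $\ell$ (see \cite{Howe}), which also fixes our sign convention. Suppose that the images of $s, t \in T$ in $J[\ell]$ are represented by divisors $D, E$ with disjoint supports, and that $\ell D = \divv(w)$ and $\ell E = \divv(u)$. Then
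\begin{equation} \label{eqn:weil}
\zeta^{e(s, t)} = w(E)/u(D).
\end{equation}

\begin{lemma} \label{lem:form}
The formula
\[
\he(s, t) := \frac{2}{\zeta^{-1} - \zeta} \sum_{k=0}^{\ell-1} e(s, \tau^k t) \, \zeta^{-k}
\]
defines a Hermitian form $T \times T \to \Ol$, which $\Gal_K$ multiplies by $\chi$. Its reduction modulo $\lambda$ is the dot product on $V$.
\end{lemma}

\begin{proof}
Replacing $t$ by $\tau t$ multiplies the sum by $\zeta$, so $\he$ is $\Ol$-linear in $t$. It is Hermitian because $e(t, \tau^k s) = -e(s, \tau^{-k} t)$ and conjugation changes the sign of $\zeta^{-1} - \zeta$. The claim on the Galois action holds because $\tau$ is defined over $K$. Since $Nt = 0$, we may replace $\zeta^{-k}$ by $\zeta^{-k} - 1$ in the sum. The number $2(\zeta^{-k} - 1)/(\zeta^{-1} - \zeta)$ lies in $\Ol$ and is congruent to $k$ modulo $\lambda$. Hence $\he$ has values in $\Ol$, and
\[
\he(s, t) \equiv e(s, \theta t) \pmod{\lambda}.
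\]

Write $\wt s = \sum a_j P_j$ and $\wt t = \sum b_j P_j$, with integers satisfying $\sum a_j = \sum b_j = 0$. The image of $\theta t$ in $J[\ell]$ is the class of $E := \sum b_j W_j$, and $\ell E$ is the divisor of $u := \prod (x - \alpha_j)^{b_j}$. Represent the image of $s$ in $J[\ell]$ by an admissible divisor $D = \sum m_Q Q$, and let $\ell D = \divv(w)$. Then
\[
u(D) = \prod_{Q, j} (x(Q) - \alpha_j)^{m_Q b_j} = q_D(E),
\]
where no sign appears because the exponents add up to zero. Now $[\theta D] = \wt s$, and $\divv(w/q_D) = (\tau - 1)\theta D$ by~\eqref{eqn:theta}. So~\eqref{eqn:weil} and Lemma~\ref{lem:values} give
\[
\zeta^{e(s, \theta t)} = (w/q_D)(E) = \prod_j (c \, \zeta^{a_j})^{b_j} = \zeta^{\sum a_j b_j}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the inclusion~\eqref{eqn:inclusion}]
Non-degenerate quadratic forms over $\FF_{\ell}$ are classified by their rank and their determinant modulo squares \cite[Ch.~IV, \S 1.7]{SerreCourse}. Hence $V$ has a basis whose Gram matrix is the reduction of $\Gamma^{\varepsilon} = \diag(\gamma_1, \ldots, \gamma_d)$. By the Gram--Schmidt process it lifts to an orthogonal basis $t_1, \ldots, t_d$ of $T$. Each $\he(t_i, t_i)/\gamma_i$ lies in $1 + \lambda \Ol$ and is fixed by conjugation, so its unique square root in $1 + \lambda \Ol$ is also fixed by conjugation. Dividing $t_i$ by this root, we get a basis in which $\he$ has matrix $\Gamma^{\varepsilon}$. In this basis $\rho(\Gal_K) \subset \GU_d^{\varepsilon}(\Ol)$. The reduction of $\rho(\Gal_K)$ is $\Gal(f)$, and its determinant is $\mc D_J$ by definition.
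\end{proof}

\section{A lifting criterion} \label{sec:lifting}

We keep the basis just constructed and abbreviate $\GU := \GU_d^{\varepsilon}(\Ol)$. For a transposition $(i\,j) \in S_r$ put $\Delta_{ij} := (i\,j) - 1 \in \End(V)$. This section is devoted to the following statement.

\begin{proposition} \label{prop:lifting}
Let $G \le \GU$ be a closed subgroup whose reduction modulo $\lambda$ is $S_r$. If $G$ contains an element $1 + \lambda X$ with $\wt X = \Delta_{12}$, then $G = \GU^{S_r}_{\det \in \det G}$.
\end{proposition}

We first need some linear algebra. Write $X^*$ for the adjoint of an operator $X$ on $T$ or on $V$, and put $[X, Y] := XY - YX$. Let $\mf s$ be the space of self-adjoint operators on $V$, and for $n \ge 1$ let
\[
\mf s_n := \{ X \in \End(V) : X^* = (-1)^{n+1} X, \ \tr X = 0 \}.
\]

\begin{lemma} \label{lem:span}
The operators $\Delta_{ij}$ span $\mf s$, and the differences $\Delta_{ij} - \Delta_{12}$ span $\mf s_1$. The brackets $[X, Y]$ with $X \in \mf s$ and $Y \in \mf s_n$ span $\mf s_{n+1}$.
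\end{lemma}

\begin{proof}
Extend operators on $V$ to $\FF_{\ell}^r$ by letting them kill $(1, \ldots, 1)$. Then $\mf s$ consists of the symmetric matrices $(x_{ij})$ with zero row sums, and such a matrix equals $\sum_{i<j} x_{ij} \Delta_{ij}$. As all the $\Delta_{ij}$ have trace $-2 \ne 0$, the first sentence follows.

For the second, let $E_{ij}$ be the matrix units in our orthogonal basis of $V$, so that $E_{ij}^* = (\gamma_i/\gamma_j) E_{ji}$. For $i < j$ put $F_{ij}^{\pm} := E_{ij} \pm E_{ij}^*$. If $n$ is even, $\mf s_n$ is spanned by the $F_{ij}^-$. If $n$ is odd, it is spanned by the $F_{ij}^+$ and the $E_{ii} - E_{jj}$. It remains to note that
\[
[E_{ii}, F_{ij}^{\pm}] = F_{ij}^{\mp}, \qquad [F_{ij}^+, F_{ij}^-] = -2 (\gamma_i/\gamma_j)(E_{ii} - E_{jj}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
The subgroup $H := \{ A \in G : \det A = \mu(A) = 1 \}$ is closed and contains all commutators of $G$. For $n \ge 1$ put
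\[
L_n(G) := \{ \wt Y : Y \in M_d(\Ol), \ 1 + \lambda^n Y \in G \},
\]
and define $L_n(H) \subset L_n(G)$ in the same way. These sets are closed under addition, so they are subspaces of $\End(V)$. For $A \in G$ and $B = 1 + \lambda^n Y \in G$ we have
\begin{equation} \label{eqn:commutator}
ABA^{-1}B^{-1} = 1 + \lambda^n [A, Y] A^{-1} B^{-1}.
\end{equation}

Take first $n = 1$ and $\wt Y = \Delta_{12}$. Then~\eqref{eqn:commutator} gives $\wt A \Delta_{12} \wt A^{-1} - \Delta_{12} \in L_1(H)$. As $\wt A$ runs through $S_r$, we obtain all the $\Delta_{ij} - \Delta_{12}$. By Lemma~\ref{lem:span}, $\mf s_1 \subset L_1(H)$ and $\mf s \subset L_1(G)$. Next, taking $A \equiv 1 \pmod{\lambda}$ in~\eqref{eqn:commutator} gives $[L_1(G), L_n(G)] \subset L_{n+1}(H)$. By Lemma~\ref{lem:span} and induction,
\begin{equation} \label{eqn:layers}
\mf s_n \subset L_n(H) \qquad \text{for all } n \ge 1.
\end{equation}

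Now let $A \in \GU$ satisfy $\wt A \in S_r$ and $\det A \in \det G$. We must show that $A \in G$. Multiplying by an element of $G$, we may assume that $\det A = 1$. Then $\wt A$ is an even permutation, hence a product of commutators in $S_r$. Multiplying by an element of $H$, we may thus also assume that $\wt A = 1$. The equation $A^* A = \mu(A)$ now shows that $\mu(A)$ is fixed by conjugation, is congruent to $1$ modulo $\lambda$ and satisfies $\mu(A)^d = 1$. The roots of unity in $1 + \lambda \Ol$ are the powers of $\zeta$, so $\mu(A) = 1$.

Suppose that $A = 1 + \lambda^n Y$ with $n \ge 1$. Since $\ol{\lambda} = -\zeta^{-1} \lambda$, the equations $A^* A = 1$ and $\det A = 1$, read modulo $\lambda^{n+1}$, say that $\wt Y \in \mf s_n$. By~\eqref{eqn:layers} there is $B \in H$ with $AB^{-1} \equiv 1 \pmod{\lambda^{n+1}}$. We may repeat this step with $AB^{-1}$ in place of $A$. Hence $A$ is a limit of elements of $H$, and so $A \in H$.
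\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Let $M$ be the splitting field of $f$ over $K$. For $\sigma \in \Gal_M$ and $i \ne j$ define $\kappa_{ij}(\sigma) \in \FF_{\ell}$ by
\[
\sigma\big(\sqrt[\ell]{\alpha_i - \alpha_j}\,\big) = \zeta^{\kappa_{ij}(\sigma)} \sqrt[\ell]{\alpha_i - \alpha_j}.
\]
This does not depend on the choice of the root, and $\kappa_{ij} = \kappa_{ji}$ because $\ell$ is odd. These characters determine the action of $\Gal_M$ modulo $\lambda^2$.

\begin{lemma} \label{lem:kummer}
If $\sigma \in \Gal_M$, then $\rho(\sigma) = 1 + \lambda X$ with $\wt X = \sum_{i<j} \kappa_{ij}(\sigma) \Delta_{ij}$.
\end{lemma}

\begin{proof}
As $\sigma$ acts trivially on $V$, we can write $\rho(\sigma) = 1 + \lambda X$. Fix $i$. Since $\lambda$ divides $\ell$, it is surjective on $J(\ol K)$, so there is an admissible $D$ with $\lambda [D] = P_i$. Then $[D] \in J[\lambda^2] \subset T/\ell T$, and
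\[
[\sigma D - D] = \lambda X [D] = \wt X P_i.
\]
Choose $h$ with $\divv(h) = (\tau - 1)D + W_i - \infty$. Its norm $\prod_{k=0}^{\ell-1} h \circ \tau^k$ has divisor $\ell(W_i - \infty)$, so after scaling $h$ we may assume that the norm is $x - \alpha_i$. The norm of $y$ is $f(x)$, so that of $h/y$ is $\prod_{j \ne i} (x - \alpha_j)^{-1}$. Evaluating these norms at fixed points of $\tau$, we get
\[
h(W_j)^{\ell} = \alpha_j - \alpha_i \quad (j \ne i), \qquad (h/y)(W_i)^{\ell} = \prod_{j \ne i} (\alpha_i - \alpha_j)^{-1}.
\]
Now $\sigma$ commutes with $\tau$ and fixes $y$, $\infty$ and every $W_j$. Hence the function $\sigma(h)/h = \sigma(h/y)/(h/y)$ has divisor $(\tau - 1)(\sigma D - D)$. Its value at $W_j$ is $\zeta^{\kappa_{ij}(\sigma)}$ for $j \ne i$, and its value at $W_i$ is $\zeta^{-\sum_{j \ne i} \kappa_{ij}(\sigma)}$. By Lemma~\ref{lem:values}, these exponents are the coefficients of $[\sigma D - D]$, up to a common summand. That summand is irrelevant because $\sum P_j = 0$. Therefore
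\[
\wt X P_i = \sum_{j \ne i} \kappa_{ij}(\sigma) (P_j - P_i)
\]
for every $i$, which is the asserted formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion was proved in Section~\ref{sec:prelim}. Assume (1) and (2), and let $\mf P$ be a prime of $M$ above $\mf p$. The roots of $f$ are $\mf P$-integral.

Multiplication by $f'$ on $\mc O_{\mf p}[x]/(f)$ has determinant $\pm \disc f$, so its cokernel has length one. Thus the greatest common divisor of $f$ and $f'$ modulo $\mf p$ is linear. Consequently $f$ has exactly one multiple root modulo $\mf p$, and that root is double. After renumbering, $\alpha_1$ and $\alpha_2$ are the only two roots which are congruent modulo $\mf P$. The inertia group $I \le \Gal(f)$ of $\mf P$ preserves residues, so $I \subset \{ 1, (1\,2) \}$. As $|I|$ is the ramification index of $\mf P$ over $\mf p$,
\[
0 < 2 \ord_{\mf P}(\alpha_1 - \alpha_2) = \ord_{\mf P}(\disc f) = |I| \le 2.
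\]
Hence $\ord_{\mf P}(\alpha_1 - \alpha_2) = 1$ and $(1\,2) \in \Gal(f)$. By (1), $\Gal(f)$ contains every transposition, so $\Gal(f) = S_r$.

The valuation $\ord_{\mf P}$, taken modulo $\ell$, is a linear form on the subgroup of $M^{\times}/(M^{\times})^{\ell}$ generated by the $\alpha_i - \alpha_j$. By Kummer duality there is $\sigma \in \Gal_M$ with $\kappa_{ij}(\sigma) \equiv \ord_{\mf P}(\alpha_i - \alpha_j) \pmod{\ell}$ for all $i < j$. Lemma~\ref{lem:kummer} gives $\rho(\sigma) = 1 + \lambda X$ with $\wt X = \Delta_{12}$. Proposition~\ref{prop:lifting}, applied to the compact group $G = \rho(\Gal_K)$, shows that~\eqref{eqn:inclusion} is an equality.
\end{proof}

\begin{remark}
The proof does not use the assumption $\mf p \nmid \ell$, and it needs only $r \ge 2$. It also applies to any number field $K$ containing $\zeta$, with $\mf p$ a prime of that field.
\end{remark}

\end{document}
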